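\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Realizability and growth of good semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{good semigroup} is a submonoid of $\NN^d$ having the elementary properties of the semigroup of values of a curve singularity with $d$ branches. For $d=1$ these are the numerical semigroups, all of which come from curves. For $d\ge2$ some do not, and it has been an open problem to characterize those that do. We show that, already for two branches of which one is smooth, recognizing them is polynomial-time equivalent to deciding the solvability of arbitrary integer polynomial equations over the ground field. We also show that the number of good semigroups of genus $g$ is $g^{(1/2+o(1))g}$ for $d=2$ and $\exp\Theta(g^{d-1})$ for $d\ge3$, and that for $d\ge4$ almost none of them come from curves.
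\end{abstract}

\paragraph{Keywords} Good semigroup $\cdot$ Value semigroup $\cdot$ Curve singularity $\cdot$ Genus $\cdot$ Universality

\section{Introduction}

Order $\NN^d$ componentwise, where $\NN=\{0,1,2,\dots\}$, and write $|\alpha|=\sum\alpha_i$. A \emph{good semigroup} is a submonoid $S\subseteq\NN^d$ with the following properties.
\begin{itemize}
\item[(G1)] If $\alpha,\beta\in S$, then $\min(\alpha,\beta)\in S$.
\item[(G2)] If $\alpha\ne\beta$ lie in $S$ and $\alpha_i=\beta_i$, then there is a $\gamma\in S$ with $\gamma\ge\min(\alpha,\beta)$, with $\gamma_i>\alpha_i$, and with $\gamma_j=\min(\alpha_j,\beta_j)$ whenever $\alpha_j\ne\beta_j$.
\item[(G3)] There is a $c\in\NN^d$ with $c+\NN^d\subseteq S$.
\end{itemize}
All our good semigroups are \emph{local}, meaning that $0$ is the only element with a zero coordinate. The saturated chains from $0$ to $c$ in $S$ have a common length $\ell$, and the \emph{genus} of $S$ is $g=|c|-\ell$ (see \cite{DA,MZ}).

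These axioms come from geometry. By a \emph{curve singularity with $d$ branches} over a field $k$ we mean a $k$-subalgebra
\[
R\subseteq k[[t_1]]\times\dots\times k[[t_d]]
\]
that contains $\prod t_i^Ck[[t_i]]$ for some $C$, and in which the components of any element have equal constant terms. Its \emph{value semigroup} $v(R)$ is the set of vectors $(\operatorname{ord}f_1,\dots,\operatorname{ord}f_d)$, where $f\in R$ has no zero component. It is a good semigroup whenever $|k|\ge d$, and so over every field when $d=2$.

For $d=1$, the good semigroups are the numerical semigroups, and each is the value semigroup of a monomial curve. Barucci, D'Anna and Fr\"oberg, who introduced good semigroups, found one that is not a value semigroup \cite[Example 2.16]{BDF}. This raised the following problem, which is recorded as open in \cite{DGM,GMM}, for example.

\begin{prob}\label{p:char}
Characterize the value semigroups among the good semigroups.
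\end{prob}

The value semigroups of \emph{plane} curves do have combinatorial characterizations (see \cite{Ga,De,plane}).

A second problem concerns the number $N_d(g)$ of good semigroups of genus $g$ in $\NN^d$. For one branch its growth is known.

\begin{thm}[Zhai \cite{Zhai}]
The ratio $N_1(g)/\phi^g$ tends to a finite positive limit, where $\phi=(1+\sqrt5)/2$.
\end{thm}

Maugeri and Zito \cite{MZ} extended the tree of numerical semigroups to $d=2$ and used it to compute $N_2(g)$ for small $g$. We know of no asymptotic result for any $d\ge2$.

\begin{prob}\label{p:count}
Determine the growth of $N_d(g)$ for fixed $d\ge2$.
\end{prob}

Our first result answers Problem \ref{p:char} negatively, in the sense that any criterion must decide the solvability of arbitrary polynomial systems. For algorithmic purposes, a good semigroup of genus $g$ in $\NN^2$ is given by its membership table on $[0,2g]^2$, which determines it.

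\begin{thm}\label{t:univ}
From a finite system of polynomial equations with integer coefficients one can construct, in polynomial time, a good semigroup $S\subseteq\NN^2$ such that, for every field $k$,
\[
S\text{ is a value semigroup over }k\iff\text{the system has a solution in }k.
\]
The second projection of $S$ is $\NN$. Conversely, from any good semigroup in $\NN^2$ one can construct, in polynomial time, a system for which the same equivalence holds.
\end{thm}

Recognizing value semigroups is therefore NP-hard over every field and NP-complete over each finite field. Unless $\mathrm P=\mathrm{NP}$, no characterization can be checked in time polynomial in the genus. The answer also depends on the field. For a prime $p$, the equations $p=0$ and $px=1$ give good semigroups that are realizable exactly in characteristic $p$ and exactly outside it. The equation $x^2+1=0$ gives one that is realizable over $\mathbb C$ but not over $\mathbb R$.

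Theorem \ref{t:univ} is a universality theorem in the tradition of Mn\"ev \cite{Mn}. With many branches such behavior is to be expected from linear algebra alone. Unions of lines lead to matroids \cite{CG}, and Billey and Vakil \cite{BV} found unrealizable relative positions of three flags and proved universality for intersection tables of several flags. Two flags present no such obstruction, since every permutation occurs as their relative position. Our equations come instead from the multiplication in $R$.

The next result answers Problem \ref{p:count}. Implied constants may depend on $d$.

\begin{thm}\label{t:count}
As $g\to\infty$,
\[
\tfrac12g\log g-g\log\log g-O(g)\le\log N_2(g)\le\tfrac12g\log g+O(g).
\]
For each $d\ge3$ we have $\log N_d(g)=\Theta(g^{d-1})$.
\end{thm}

Finally, let $V_d(g)$ be the number of good semigroups of genus $g$ in $\NN^d$ that are value semigroups over at least one field.

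\begin{thm}\label{t:rare}
We have $\log V_d(g)=O(g^2\log g)$. Consequently $V_d(g)/N_d(g)\to0$ for each $d\ge4$.
\end{thm}

Section 2 collects the structural facts we need. In Sect.\ 3 we turn a polynomial system into a good semigroup. In Sect.\ 4 we bound $N_d(g)$ and $V_d(g)$, and in Sect.\ 5 we deduce the three theorems.

\section{Preliminary facts}

The facts in this section are essentially known (see \cite{DA,BDF,MZ}, and \cite{Ga} for maximal points). We prove them in the form in which they will be used.

Note first that zero components of elements of a curve singularity cause no difficulty. Adding $(t_1^C,\dots,t_d^C)$ for large $C$ turns each infinite order into $C$ and leaves the finite orders unchanged. We use this without further mention.

\subsection{Live and dead steps}

Let $\e_i$ denote the unit vectors, and put $\one=(1,\dots,1)$. The \emph{step} $(\alpha,i)$ leads from $\alpha$ to $\alpha+\e_i$, and a \emph{path} is a sequence of consecutive steps. The step $(\alpha,i)$ is \emph{live} if some $\beta\in S$ satisfies $\beta\ge\alpha$ and $\beta_i=\alpha_i$. Otherwise it is \emph{dead}.

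\begin{lem}\label{l:steps}
Let $S$ be a good semigroup of genus $g$, and let $c$ be as in {\rm(G3)}.
\begin{itemize}
\item[(a)] A vector $\alpha$ lies in $S$ if and only if all $d$ steps leaving $\alpha$ are live.
\item[(b)] For $i\ne j$, the two paths from $\alpha$ to $\alpha+\e_i+\e_j$ have equally many live steps.
\item[(c)] Every path from $0$ to $c$ has exactly $g$ dead steps. In particular no path has more than $g$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is immediate from (G1).

For (b), consider the elements $\beta\ge\alpha$ of $S$ that agree with $\alpha$ in coordinate $i$ or $j$. They are of three types, according as they agree in the first only, the second only, or both. By (G1) and (G2), if two types occur then so does the third. Each path has $0$, $1$ or $2$ live steps according as $0$, $1$ or $3$ types occur.

By (b), it suffices to prove (c) for a path through a saturated chain. Let $\alpha<\alpha'$ be consecutive in the chain. The first step after $\alpha$ is live. If a later step before $\alpha'$ were live, with witness $\beta$, then $\min(\beta,\alpha')$ would lie strictly between $\alpha$ and $\alpha'$. So exactly $\ell$ of the $|c|$ steps are live.
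\end{proof}

\begin{lem}\label{l:box}
Every step $(\alpha,i)$ with $\alpha_i\ge2g$ is live, and $S$ is determined by $S\cap[0,2g]^d$.
\end{lem}

\begin{proof}
Fix all coordinates of $\alpha$ but the $i$th, and let $I$ be the set of values of $\alpha_i$ for which $(\alpha,i)$ is live. Let $\Gamma_i$ be the $i$th projection of $S$. Then $\Gamma_i+I\subseteq I$. By Lemma \ref{l:steps}(c), each of $\Gamma_i$ and $I$ omits at most $g$ elements of $\NN$. If $x\ge2g$, one of the $x+1$ pairs $(y,x-y)$ therefore lies in $\Gamma_i\times I$, so $x\in I$.

Now suppose $\alpha_j\ge2g$ and $i\ne j$. Both steps in direction $j$ in Lemma \ref{l:steps}(b) are live, so $(\alpha,i)$ is live exactly when $(\alpha+\e_j,i)$ is. By Lemma \ref{l:steps}(a), $\alpha\in S$ if and only if $\alpha+\e_j\in S$.
\end{proof}

\subsection{Two branches}

Let $S\subseteq\NN^2$ be good, with projections $\Gamma_1$ and $\Gamma_2$. For $i\in\Gamma_1$ and $j\in\Gamma_2$ put
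\[
\pi(i)=\sup\{j':(i,j')\in S\},\qquad \tau(j)=\sup\{i':(i',j)\in S\}.
\]
If $\pi(i)=j$ is finite, then (G2) gives $\tau(j)=i$, and conversely. Such a pair $(i,j)$ is a \emph{maximal point} of $S$, and we call $i$ and $j$ \emph{matched}.

\begin{lem}\label{l:two}
This construction is a bijection from the good semigroups in $\NN^2$ to the following data:
\begin{itemize}
\item two numerical semigroups $\Gamma_1$ and $\Gamma_2$;
\item a bijection $\pi$ from a finite subset of $\Gamma_1$ to a finite subset of $\Gamma_2$, with $\pi(0)=0$, such that $\pi$ and $\tau=\pi^{-1}$ are both superadditive when extended by $\infty$ to $\Gamma_1$ and $\Gamma_2$.
\end{itemize}
The inverse is given by
\begin{equation}\label{eq:S}
S=\{(i,j)\in\Gamma_1\times\Gamma_2: j\le\pi(i),\ i\le\tau(j)\}.
\end{equation}
If $\Gamma_1,\Gamma_2$ have $g_1,g_2$ gaps and there are $n$ maximal points, then $g=g_1+g_2+n$.
\end{lem}

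\begin{proof}
For a good semigroup, superadditivity follows from closure under addition, and \eqref{eq:S} is Lemma \ref{l:steps}(a).

Conversely, given the data, \eqref{eq:S} defines a local monoid satisfying (G1) and (G3), from which the data are recovered. For (G2), let $(i,j),(i,j')\in S$ with $j<j'$. Then $\pi(i)\ne j$, so $\tau(j)>i$. Hence $(i',j)\in S$ for some $i'>i$: take $i'=\tau(j)$ if this is finite, and any large $i'$ otherwise. The other coordinate is symmetric.

For the genus, take the path from $(0,0)$ to $(C,0)$ and then to $(C,C)$, with $C$ large. Its two parts have $g_1$ and $g_2+n$ dead steps.
\end{proof}

\section{Encoding polynomial equations}

We now construct the semigroup of Theorem \ref{t:univ}. The gaps of $\Gamma_1$ will impose equations on the first few coefficients of certain power series. These equations always have the trivial solution given by the monomial curve. The purpose of the second branch is to force one coefficient to be nonzero.

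\subsection{The construction}

A \emph{standard system} has variables $x_0,\dots,x_N$, the constraints $x_0=0$ and $x_1=1$, and equations of the form
\begin{equation}\label{eq:std}
\prod_{l=1}^\rho(1+x_{a_l}\theta)\equiv\prod_{l=1}^\rho(1+x_{b_l}\theta)\pmod{\theta^\rho}.
\end{equation}
Here $\theta$ is an indeterminate, $\rho\in\{2,3\}$, and the $2\rho$ indices in each equation are distinct.

\begin{lem}\label{l:std}
An integer polynomial system can be converted in polynomial time to a standard system that is solvable over exactly the same fields.
\end{lem}

\begin{proof}
Move negative terms to the other side, expand coefficients and exponents in binary, and name all intermediate results. This leaves only equations $x+y=z$ and $xy=z$, in which $x_0$ and $x_1$ may occur.

For $\rho=2$, \eqref{eq:std} equates two sums of two variables, so it expresses $x+y=z+x_0$. For $xy=z$, introduce $s=x+y$ and $w=z+x_1$, and impose \eqref{eq:std} on the triples $(x,y,w)$ and $(z,x_1,s)$. The coefficients of $\theta$ agree, and those of $\theta^2$ are $xy+sw$ and $z+sw$.

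To make the indices distinct, replace each occurrence of a variable $x$ by a new variable $x'$. Then add the equations $x+y=z+z'$ and $x'+y=z+z'$, where $y,z,z'$ are also new.
\end{proof}

Fix a standard system. Let $G$ be the free abelian group whose basis consists of $\xi_0,\dots,\xi_N$, an element $\omega$, and a separate element $\zeta_0$ for each equation \eqref{eq:std}. Put $\omega_\pm=\omega\pm(\xi_1-\xi_0)$. For each equation put
\begin{align*}
(\eta_1,\dots,\eta_{2\rho})&=(\xi_{a_1},\dots,\xi_{a_\rho},-\xi_{a_1},\dots,-\xi_{a_\rho}),\\
(\eta'_1,\dots,\eta'_{2\rho})&=(\xi_{b_1},\dots,\xi_{b_\rho},-\xi_{b_1},\dots,-\xi_{b_\rho}),
\end{align*}
and $\zeta_l=\zeta_{l-1}+\eta_l-\eta'_l$. Then $\zeta_{2\rho}=\zeta_0$, and we read the index $l$ cyclically.

Let $P\subset G$ consist of all the $\pm\xi_a$, of $\omega,\omega_+,\omega_-$, and of the $\zeta_l$ of all the equations. We single out the following elements of $P+P$:
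\begin{itemize}
\item[(i)] $0=\xi_a+(-\xi_a)$, for $0\le a\le N$;
\item[(ii)] $\zeta_{l-1}+\eta_l=\zeta_l+\eta'_l$, for each equation and $1\le l\le2\rho$;
\item[(iii)] $\omega+\xi_1=\omega_++\xi_0$ and $\omega+(-\xi_1)=\omega_-+(-\xi_0)$;
\item[(iv)] $\omega+\omega=\omega_++\omega_-$.
\end{itemize}
The elements in (ii) and (iii) are called \emph{links}. The \emph{precision} $\rho(\sigma)$ of a link $\sigma$ is $\rho$ in case (ii) and $2$ in case (iii).

\begin{lem}\label{l:reps}
The elements listed in {\rm(i)--(iv)} are distinct. They have no representations as unordered sums of two elements of $P$ other than those displayed.
\end{lem}

\begin{proof}
The coordinates of $\omega$ and of the various $\zeta_0$ are nonnegative on $P$, so they determine the families from which the two summands come. This settles (i) and (iv). In (iii), the only other possibility would require $\pm(2\xi_1-\xi_0)\in P$, which is false.

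In (ii), a representation has the form $\zeta_j\pm\xi_a$, with $\zeta_j$ from the same equation. Thus $\zeta_j-\zeta_{l-1}$ has at most two nonzero coordinates. Two of the $\zeta$'s at cyclic distance $s\le\rho$ differ in exactly $2s$ coordinates, so $j\in\{l-2,l-1,l\}$. The case $j=l-2$ would give $\pm\xi_a=\eta_l+\eta_{l-1}-\eta'_{l-1}$, which has three nonzero coordinates. Hence only the displayed representations occur. In particular the link determines $\{\zeta_{l-1},\zeta_l\}$, and distinctness follows.
\end{proof}

Choose a homomorphism $\lambda\colon G\to\ZZ$ that is injective on $P+P$, and hence on $P$. Its values on the basis can be chosen one at a time in $[0,|P|^4]$. Indeed, each nonzero difference of two elements of $P+P$ forbids at most one value, at the last basis element that it involves. Then $L=\max_{p\in P}|\lambda(p)|$ satisfies $1\le L\le7|P|^4$. Put
\[
n_p=5\lambda(p)+50L\quad(p\in P),\qquad m_\sigma=5\lambda(\sigma)+100L\quad(\sigma\in P+P).
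\]
Thus $n_p+n_{p'}=m_{p+p'}$. The $n_p$ are distinct multiples of $5$ in $[45L,55L]$, and the $m_\sigma$ are distinct multiples of $5$ in $[90L,110L]$. Define
\begin{align*}
B&=\{m_0+2\}\cup\{m_\sigma+s:\sigma\text{ a link},\ 1\le s<\rho(\sigma)\},\\
\Gamma&=\{0\}\cup\{n_p:p\in P\}\cup\big([90L,\infty)\setminus B\big).
\end{align*}
A sum of two nonzero elements of $\Gamma$ is either some $m_\sigma$ or at least $135L>\max B$. So $\Gamma$ is a numerical semigroup.

Write $\nu=n_\omega$. Since $2\omega$ is not a link, $2\nu+1\in\Gamma$. Neither $\nu$ nor $2\nu+1$ is a sum of two nonzero elements of $\Gamma$. It follows that the data
\begin{equation}\label{eq:data}
\Gamma_1=\Gamma,\qquad\Gamma_2=\NN,\qquad\text{maximal points }(0,0),\ (\nu,1),\ (2\nu+1,2)
\end{equation}
make $\pi$ superadditive. So is $\tau$, because $\tau(2)\ge2\tau(1)$. For the rest of this section, $S$ is the good semigroup given by \eqref{eq:data} and Lemma \ref{l:two}.

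\subsection{Curves and solutions}

We use $t$ and $u$ as the parameters on the two branches, and write $[t^i]f$ for a coefficient of $f$.

\begin{lem}\label{l:nec}
If $S$ is a value semigroup over $k$, then the standard system has a solution in $k$.
\end{lem}

\begin{proof}
Let $S=v(R)$. For each $p\in P$ choose $(f_p,h_p)\in R$ with value $(\nu,1)$ if $p=\omega$, and with value $(n_p,3)$ otherwise. Scale it so that $f_p=t^{n_p}\varepsilon_p$ with $\varepsilon_p\in1+tk[[t]]$.

Let $\sigma=p+p'=q+q'$ be a link. The order of $f_pf_{p'}-f_qf_{q'}$ exceeds $m_\sigma$ and is not in $B$. Therefore
\begin{equation}\label{eq:link}
\varepsilon_p\varepsilon_{p'}\equiv\varepsilon_q\varepsilon_{q'}\pmod{t^{\rho(\sigma)}}.
\end{equation}
Put $r_a=\varepsilon_{\xi_a}\varepsilon_{-\xi_a}$. Multiplying \eqref{eq:link} over the $2\rho$ links of an equation and cancelling the units $\varepsilon_{\zeta_l}$, we get
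\begin{equation}\label{eq:r}
\prod_{l=1}^\rho r_{a_l}\equiv\prod_{l=1}^\rho r_{b_l}\pmod{t^\rho}.
\end{equation}
In the same way, the two links in (iii) give
\begin{equation}\label{eq:om}
\varepsilon_\omega^2r_1\equiv\varepsilon_{\omega_+}\varepsilon_{\omega_-}r_0\pmod{t^2}.
\end{equation}

Now consider the element
\[
\big(f_\omega^2-f_{\omega_+}f_{\omega_-},\ h_\omega^2-h_{\omega_+}h_{\omega_-}\big)\in R.
\]
Its second component has order $2$, so its first has order at most $\tau(2)=2\nu+1$. Hence $\varepsilon_\omega^2\not\equiv\varepsilon_{\omega_+}\varepsilon_{\omega_-}\pmod{t^2}$. By \eqref{eq:om}, the series $\theta=r_1/r_0-1$ has order exactly $1$.

For each $a$ there is thus a unique $x_a\in k$ for which $r_a-r_0-x_a(r_1-r_0)$ is divisible by $t^2$. In particular $x_0=0$ and $x_1=1$. The product of this series with $t^{m_0}$ is the first component of an element of $R$. Since $m_0+2\notin\Gamma$, the series is divisible by $t^3$. That is,
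\[
r_a/r_0\equiv1+x_a\theta\pmod{\theta^3}.
\]
Dividing \eqref{eq:r} by $r_0^\rho$ now gives \eqref{eq:std}.
\end{proof}

\begin{lem}\label{l:suff}
If the standard system has a solution in $k$, then $S$ is a value semigroup over $k$.
\end{lem}

\begin{proof}
Given a solution, set
\[
\varepsilon_{\xi_a}=1+x_at,\qquad\varepsilon_{\omega_+}=1+t,\qquad
\varepsilon_{-\xi_a}=\varepsilon_\omega=\varepsilon_{\omega_-}=\varepsilon_{\zeta_0}=1.
\]
For $0<l<2\rho$, let $\varepsilon_{\zeta_l}$ be the polynomial of degree at most $2$ congruent to $\varepsilon_{\zeta_{l-1}}\varepsilon_{\eta_l}/\varepsilon_{\eta'_l}$ modulo $t^3$. Then \eqref{eq:link} holds at every link: at the last link of an equation it is \eqref{eq:std}, and at the others it holds by construction. Let $\delta_\sigma$ be the common value of its two sides modulo $t^{\rho(\sigma)}$.

Put $f_p=t^{n_p}\varepsilon_p$. Let $W$ be the space of all $f\in t^{90L}k[[t]]$ such that
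\[
[t^{m_0+2}]f=0,\qquad [t^{m_\sigma+s}]f=\big([t^s]\delta_\sigma\big)\big([t^{m_\sigma}]f\big)\quad(\sigma\text{ a link},\ 1\le s<\rho(\sigma)).
\]
The orders of the nonzero elements of $W$ form the set $[90L,\infty)\setminus B$.

A product $f_pf_{p'}$ is supported on the five exponents beginning at $m_{p+p'}$. It therefore satisfies these conditions trivially unless $p+p'$ is $0$ or a link. In those cases it satisfies them by Lemma \ref{l:reps} and our choices. Put $\mathfrak m=\sum_pkf_p+W$. Then $\mathfrak mW\subseteq t^{135L}k[[t]]\subseteq W$, so $R_1=k+\mathfrak m$ is an algebra. Its semigroup of orders is $\Gamma$.

Define a linear map $\varphi\colon R_1\to k[u]/(u^3)$ by
\[
\varphi(f)=[t^0]f+\big([t^\nu]f\big)u+\big([t^{2\nu}]f-[t^{2\nu+1}]f\big)u^2.
\]
It sends $f_\omega$ to $u$ and the other $f_p$ to $0$. It sends $W$ into $ku^2$ and $\mathfrak mW$ to $0$. It sends $f_\omega^2$ to $u^2$ and $f_{\omega_+}f_{\omega_-}=t^{2\nu}+t^{2\nu+1}$ to $0$. By Lemma \ref{l:reps}, it kills all other products $f_pf_{p'}$. Thus $\varphi$ is an algebra homomorphism, and
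\[
R=\{(f,h)\in R_1\times k[[u]]:\varphi(f)\equiv h\bmod u^3\}
\]
is a curve singularity. The projections of $v(R)$ are $\Gamma$ and $\NN$.

If $f\in R_1$ has order $0$, $\nu$ or $2\nu+1$, then $\varphi(f)$ has order $0$, $1$ or $2$ respectively. Every other $i\in\Gamma$ is the order of an element of $\ker\varphi$. Indeed, we may take some $f_p$, or an element of $W$ corrected, when $i\le2\nu$, by a multiple of $t^{2\nu+1}\in W$. So $\pi(i)=\infty$ for these $i$. Hence $v(R)$ has the data \eqref{eq:data}, and $v(R)=S$ by Lemma \ref{l:two}.
\end{proof}

\begin{rem}
Three maximal points are the fewest for which this can happen. Suppose the only maximal points of a good semigroup are $(0,0)$ and $(a,b)$. Superadditivity makes $a$ and $b$ minimal generators of $\Gamma_1$ and $\Gamma_2$. The semigroup is then realized over every field by the pairs $(f,h)\in k[[\Gamma_1]]\times k[[\Gamma_2]]$ with $[t^0]f=[u^0]h$ and $[t^a]f=[u^b]h$. If $(0,0)$ is the only maximal point, omit the last condition.
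\end{rem}

\section{Bounding $N_d(g)$ and $V_d(g)$}

\subsection{Bounding $N_2(g)$}

Call a nonzero maximal point \emph{reducible} if it is a sum of two nonzero maximal points, and \emph{irreducible} otherwise. The constant $1/2$ in Theorem \ref{t:count} comes from the following inequality.

\begin{lem}\label{l:irr}
A good semigroup of genus $g$ in $\NN^2$ has at most $g/2$ irreducible maximal points.
\end{lem}

\begin{proof}
Let $\mu$ be their number. We have $\mu\le n-1$ and $g=g_1+g_2+n$, so it suffices to prove $\mu\le g_1+g_2+1$.

Let $F$ be the largest gap of $\Gamma_2$, or $0$ if there is none. At most $g_2$ maximal points $(i,j)$ have $1\le j\le F$, since $F-j$ is then a gap of $\Gamma_2$.

Let $Y$ be the set of maximal points with $j>F$, which we may assume is nonempty. Choose $(i_0,j_0)\in Y$ with $i_0$ least. Suppose that $(i,j)\in Y$ and that $a=i-i_0$ is a nonzero element of $\Gamma_1$. Then
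\[
j=\pi(i)\ge j_0+\pi(a).
\]
So $b=\pi(a)$ is finite and $j-b\ge j_0>F$. In particular $j-b\in\Gamma_2$, and
\[
i=\tau(j)\ge\tau(j-b)+a.
\]
Thus $(\tau(j-b),j-b)$ is a point of $Y$ with first coordinate at most $i_0$. It must be $(i_0,j_0)$, and so $(i,j)=(i_0,j_0)+(a,b)$ is reducible.

It follows that $i-i_0$ is a gap of $\Gamma_1$ for every irreducible $(i,j)\in Y$ other than $(i_0,j_0)$. Hence $Y$ has at most $g_1+1$ irreducible points.
\end{proof}

\begin{lem}\label{l:up2}
We have $N_2(g)\le256^g\lfloor g/2\rfloor!$.
\end{lem}

\begin{proof}
By Lemma \ref{l:box}, all integers from $2g$ on are unmatched elements of $\Gamma_1$ and $\Gamma_2$. On each axis, record for each positive integer below $2g$ whether it is a gap, an unmatched element, a coordinate of a reducible point, or a coordinate of an irreducible point. There are at most $4^{4g}$ records. Given the record, Lemma \ref{l:irr} leaves at most $\lfloor g/2\rfloor!$ ways to pair the coordinates of the irreducible points.

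These data determine $\pi$ recursively. For if $(i,\pi(i))$ is reducible, then superadditivity gives
\[
\pi(i)=\max\{\pi(a)+\pi(i-a):a,\,i-a\in\Gamma_1\setminus\{0\}\}.\qedhere
\]
\end{proof}

For the lower bound we need many bijections that are superadditive together with their inverses. We obtain them by nearly reversing each of a sequence of intervals.

\begin{lem}\label{l:low2}
Let $q,w\ge1$ be integers, and put $g_0=(8q^2+10q)w-1$. If $g_0-w\le g\le g_0$, then $N_2(g)\ge(w!)^{4q^2-1}$.
\end{lem}

\begin{proof}
Put $m=4qw$ and $\ell_h=(4h-3)w$, so that $\ell_{h+h'}=\ell_h+\ell_{h'}+3w$. Take both $\Gamma_1$ and $\Gamma_2$ to be the numerical semigroup
\[
\{0\}\cup\{hm+x:h\ge1,\ 0\le x<\ell_h\}.
\]
Each nonzero element has a unique such expression with $x<m$. We always use this one, and call $h$ its \emph{level}. The number of gaps is
\[
m-1+\sum_{h=1}^q(m-\ell_h)=(2q^2+5q)w-1.
\]

There are $4q^2$ pairs $(r,s)$ with $0\le r,s<4q$ and $4\mid r+s$. For each, put $h=1+(r+s)/4$ and choose any bijection between the blocks
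\[
hm+rw+[0,w)\longrightarrow hm+sw+[0,w).
\]
The blocks on each side are disjoint, so together with $\pi(0)=0$ these choices define $\pi$. On either axis, $hm+x$ is matched exactly when
\begin{equation}\label{eq:matched}
\ell_h-m\le x<\ell_h.
\end{equation}
If $\pi(hm+x)=hm+y$, then
\begin{equation}\label{eq:band}
\ell_h-w\le x+y<\ell_h+w.
\end{equation}

To check superadditivity, let $i=hm+x$ and $i'=h'm+x'$ be nonzero elements whose sum is matched. If $x+x'\ge m$, then \eqref{eq:matched} for the sum gives $x+x'\ge\ell_{h+h'+1}$, although $x+x'<\ell_h+\ell_{h'}$. So $x+x'<m$, and the sum has level $h+h'$. Now \eqref{eq:matched} gives
\[
x\ge\ell_{h+h'}-m-x'>\ell_h-m.
\]
Thus $i$ is matched, and likewise $i'$. Write $\pi(i)=hm+y$, $\pi(i')=h'm+y'$ and $\pi(i+i')=(h+h')m+y''$. By \eqref{eq:band},
\[
y''\ge\ell_{h+h'}-w-x-x'=(\ell_h+w-x)+(\ell_{h'}+w-x')>y+y'.
\]
So $\pi$ is superadditive, and by symmetry so is $\tau$. By Lemma \ref{l:two}, each choice gives a different good semigroup, of genus
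\[
2\big((2q^2+5q)w-1\big)+4q^2w+1=g_0.
\]

To reach genus $g$, fix the bijection on one block of the highest level and delete $g_0-g$ of its maximal points. Superadditivity persists, because proper summands of a matched element have lower level. The other $4q^2-1$ bijections remain arbitrary.
\end{proof}

\subsection{Bounding $N_d(g)$ for $d\ge3$}

\begin{lem}\label{l:upd}
For $d\ge3$ we have $N_d(g)\le4^{d(2g+1)^{d-1}}$.
\end{lem}

\begin{proof}
By Lemmas \ref{l:steps}(a) and \ref{l:box}, $S$ is determined by its live steps $(\alpha,i)$ with $\alpha\in[0,2g]^d$. For fixed $i$ and $\alpha_i$, these form a down-set in the other $d-1$ coordinates. Such a down-set consists of $(2g+1)^{d-3}$ planar slices. Each slice is bounded by a lattice path, for which there are at most $4^{2g+1}$ choices.
\end{proof}

The next construction adapts Knuth's lower bound for the number of matroids \cite{Kn}.

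\begin{lem}\label{l:lowd}
If $2\le r<m$, then
\[
\log_2N_d(2dm-r-1)\ge\binom{\lfloor r/2\rfloor+d-1}{d-1}.
\]
\end{lem}

\begin{proof}
The binomial coefficient counts the $z\in\NN^d$ with $|z|=r$ and $z_1,\dots,z_{d-1}$ even. Let $Z$ be any set of such vectors, and put
\begin{align*}
E&=Z\cup\{\alpha\in\NN^d:|\alpha|<r,\ \alpha+\e_j\notin Z\text{ for all }j\},\\
S&=\{0\}\cup(m\one+E)\cup(2m\one+\NN^d).
\end{align*}
Then $S$ is a local monoid satisfying (G3), and it determines $Z$. Elements of different parts of $S$ are strictly ordered in every coordinate, so (G1) and (G2) need only be checked in $E$.

We claim that distinct $\alpha,\beta\in E$ satisfy
\begin{equation}\label{eq:min}
|\min(\alpha,\beta)|\le r-2.
\end{equation}
Write $\mu=\min(\alpha,\beta)$. If \eqref{eq:min} fails, one of the two vectors, say $\alpha$, equals $\mu+\e_j$ and lies in $Z$. Then $\mu\notin E$, so also $\beta=\mu+\e_l\in Z$, with $l\ne j$. This contradicts the parity condition. The claim follows, and with it (G1).

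For (G2), suppose also that $\alpha_i=\beta_i$. If $\mu+\e_i\in E$, take $\gamma=\mu+\e_i$. Otherwise $z=\mu+\e_i+\e_j\in Z$ for some $j$. If $\alpha_j>\mu_j$, then $\alpha\ge z-\e_i$ and $\alpha\ne z$, contrary to \eqref{eq:min}. The same holds for $\beta$. So $\alpha_j=\beta_j$, and $\gamma=z$ works.

By \eqref{eq:min}, the elements of $E$ with coordinate sum at least $r-1$ are pairwise incomparable. One of them, say $\epsilon$, exceeds $(r-2)\e_1$. The chain
\[
0<m\one<m\one+\e_1<\dots<m\one+(r-2)\e_1<m\one+\epsilon<2m\one
\]
is thus saturated. Its length is $r+1$, so the genus is $2dm-r-1$.
\end{proof}

\subsection{Bounding $V_d(g)$}

We use the zero-pattern method of R\'onyai, Babai and Ganapathy \cite{RBG}, in the form, valid over all fields at once, that Nelson \cite{Ne} applied to matroids. A \emph{pattern} of integer polynomials $p_1,\dots,p_M$ is a set $\{i:p_i(x)\ne0\}$, where $x$ is a point with coordinates in some field.

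\begin{lem}[cf.\ \cite{RBG,Ne}]\label{l:pat}
Suppose that $p_1,\dots,p_M$ have $b$ variables and degree at most $\delta$, and that the absolute values of the coefficients of each sum to at most $H$, where $H\ge1$. Then the number $K$ of patterns satisfies
\[
K\le(M\delta+1)^b\log_2(2KH^M+1).
\]
\end{lem}

\begin{proof}
For a pattern $T$ put $p_T=\prod_{i\in T}p_i$. The $2^K$ subset sums of the $p_T$ are distinct. Otherwise there would be a nontrivial relation $\sum\pm p_T=0$. Take a minimal $T$ occurring in it and evaluate at a point with pattern $T$. Exactly one term is nonzero, which is impossible.

Each subset sum has degree at most $M\delta$ and integer coefficients of absolute value at most $KH^M$. Counting such polynomials gives the bound.
\end{proof}

\begin{lem}\label{l:V}
We have $\log V_d(g)=O(g^2\log g)$.
\end{lem}

\begin{proof}
Let $S=v(R)$ be good of genus $g$, and put $D=d(2g+1)$. Choose a $D\times D$ matrix $X$ over $k$ whose rows span the image of $R$ in $\prod k[t_i]/(t_i^{2g+1})$. Its columns are indexed by the monomials $t_i^x$. For $\alpha\in[0,2g+1]^d$, form $X_\alpha$ by replacing the columns with $x\ge\alpha_i$ by zero.

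For $\alpha\in[0,2g]^d$, the step $(\alpha,i)$ is live exactly when $\operatorname{rank}X_{\alpha+\e_i}>\operatorname{rank}X_\alpha$. By Lemmas \ref{l:steps}(a) and \ref{l:box}, these ranks determine $S$.

Let $U$ and $U'$ be $D\times D$ matrices of independent indeterminates over $k$. Then $X_\alpha$ has rank at least $s$ exactly when the upper left $s\times s$ minor of $UX_\alpha U'$ is nonzero. These minors are $D(2g+2)^d$ fixed integer polynomials in the $3D^2$ entries of $U$, $X$ and $U'$, and their pattern determines $S$. Apply Lemma \ref{l:pat} with $\delta=3D$ and $H=D^{3D}$. Since $M$, $\delta$ and $\log H$ are polynomially bounded in $g$, we get $\log K=O(g^2\log g)$.
\end{proof}

\section{Proofs of Theorems \ref{t:univ}, \ref{t:count} and \ref{t:rare}}

One more lemma is needed for the converse in Theorem \ref{t:univ}. Put $Q=k[t]/(t^{2g})\times k[u]/(u^{2g})$, and give a zero component of an element of $Q$ the order $\infty$.

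\begin{lem}\label{l:conv}
A good semigroup $S\subseteq\NN^2$ of genus $g$ is a value semigroup over $k$ if and only if some subalgebra of $Q$ has a basis whose pairs of orders are the following, each occurring once:
\begin{itemize}
\item the maximal points of $S$;
\item $(i,\infty)$, for each unmatched $i\in\Gamma_1$ below $2g$;
\item $(\infty,j)$, for each unmatched $j\in\Gamma_2$ below $2g$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{l:box}, all maximal points have coordinates below $2g$. If $S=v(R)$, the image of $R$ in $Q$ contains elements with the stated orders, and they are linearly independent. To see that they span, take an element of the image and use the first two kinds to reduce its first component to zero. If its second component then has finite order $j$, we have $\tau(j)\ge2g$, so $j$ is unmatched. The third kind therefore completes the reduction.

Conversely, let $R\subseteq k[[t]]\times k[[u]]$ be the preimage of such a subalgebra. It contains $1$, and only one basis element has a nonzero constant term, so $R$ is a curve singularity. On each branch the finite orders of the basis elements are distinct. Hence the pair of orders of a linear combination is the minimum of the pairs that occur in it. It follows that $v(R)$ has the same projections and the same function $\pi$ as $S$. By Lemma \ref{l:two}, $v(R)=S$.
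\end{proof}

\begin{proof}[Proof of Theorem \ref{t:univ}]
Given a system, apply Lemma \ref{l:std} and form the semigroup \eqref{eq:data}. Its genus is $O(|P|^4)$, and the construction takes polynomial time. Lemmas \ref{l:nec} and \ref{l:suff} give the equivalence.

For the converse, use Lemma \ref{l:conv}. Take as unknowns the coefficients of the $O(g)$ basis elements, inverses of their leading coefficients, and the coordinates in this basis of $1$ and of all pairwise products. The condition of the lemma becomes a system of $O(g^3)$ quadratic equations with integer coefficients, which does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
For $d=2$ the upper bound follows from Lemma \ref{l:up2}. For the lower bound, take
\[
q=\lfloor\log g\rfloor,\qquad w=\left\lceil\frac{g+1}{8q^2+10q}\right\rceil
\]
in Lemma \ref{l:low2}. For large $g$ we have $0\le g_0-g<8q^2+10q\le w$. Therefore
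\[
\log N_2(g)\ge(4q^2-1)w(\log w-1)\ge\frac g2\Big(1-O\Big(\frac1{\log g}\Big)\Big)\big(\log g-2\log\log g-O(1)\big),
\]
which is the stated bound.

For $d\ge3$ the upper bound is Lemma \ref{l:upd}. For the lower bound, take $m=\lceil g/(2d-\frac12)\rceil$ and $r=2dm-1-g$. Then $r=m/2+O(1)$, and Lemma \ref{l:lowd} applies for large $g$.
\end{proof}

Theorem \ref{t:rare} follows from Lemma \ref{l:V} and Theorem \ref{t:count}, since $g^2\log g=o(g^{d-1})$ for $d\ge4$.

\section{Conclusions}

The passage from one branch to two changes both problems. Realizability, which is automatic for numerical semigroups, becomes as hard as solving polynomial equations once there are three maximal points. The number of semigroups of genus $g$ passes from exponential to factorial growth.

Some finer questions are not answered here. Our bounds for $\log N_2(g)$ differ by a term of order $g\log\log g$. For $d\ge3$ we have not shown that $g^{1-d}\log N_d(g)$ converges. Also, Lemma \ref{l:V} is too weak to decide whether $V_d(g)/N_d(g)\to0$ when $d$ is $2$ or $3$. For two branches, a natural first step would be to determine how many of the semigroups in Lemma \ref{l:low2} come from curves.

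\begin{thebibliography}{99}
\bibitem{BDF} V. Barucci, M. D'Anna, R. Fr\"oberg, Analytically unramified one-dimensional semilocal rings and their value semigroups, \emph{J. Pure Appl. Algebra} 147 (2000), 215--254.
\bibitem{BV} S. Billey, R. Vakil, Intersections of Schubert varieties and other permutation array schemes, arXiv:math/0502468.
\bibitem{CG} E. Cotterill, C. Garay L\'opez, Matroids and semirings attached to toric singularity arrangements, arXiv:2403.15942.
\bibitem{DA} M. D'Anna, The canonical module of a one-dimensional reduced local ring, \emph{Comm. Algebra} 25 (1997), 2939--2965.
\bibitem{plane} M. D'Anna, F. Delgado, L. Guerrieri, N. Maugeri, V. Micale, The value semigroup of a plane curve singularity with several branches, arXiv:2410.00793.
\bibitem{DGM} M. D'Anna, L. Guerrieri, V. Micale, The Ap\'ery set of a good semigroup, arXiv:1812.02064.
\bibitem{De} F. Delgado, The semigroup of values of a curve singularity with several branches, \emph{Manuscripta Math.} 59 (1987), 347--374.
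\bibitem{Ga} A. Garc\'ia, Semigroups associated to singular points of plane curves, \emph{J. Reine Angew. Math.} 336 (1982), 165--184.
\bibitem{GMM} L. Guerrieri, N. Maugeri, V. Micale, Partition of complement of good ideals and Ap\'ery sets, arXiv:2005.12354.
\bibitem{Kn} D. E. Knuth, The asymptotic number of geometries, \emph{J. Combin. Theory Ser. A} 16 (1974), 398--400.
\bibitem{MZ} N. Maugeri, G. Zito, The tree of good semigroups in $\NN^2$ and a generalization of the Wilf conjecture, arXiv:1907.01315.
\bibitem{Mn} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.
\bibitem{Ne} P. Nelson, Almost all matroids are nonrepresentable, \emph{Bull. Lond. Math. Soc.} 50 (2018), 245--248.
\bibitem{RBG} L. R\'onyai, L. Babai, M. K. Ganapathy, On the number of zero-patterns of a sequence of polynomials, \emph{J. Amer. Math. Soc.} 14 (2001), 717--735.
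\bibitem{Zhai} A. Zhai, Fibonacci-like growth of numerical semigroups of a given genus, \emph{Semigroup Forum} 86 (2013), 634--662.
\end{thebibliography}

\end{document}
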